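\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\name}[1]{\textsc{#1\/}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rr}{\mathfrak{r}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\U}{U}

\title[Characterization of affine $\SL_n$-varieties]{Characterization of affine $\SL_n$-varieties of arbitrary dimension}
\author{Claude}
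\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple complex algebraic group. We prove that all normal affine varieties with a non-trivial $G$-action are determined by their abstract automorphism groups, up to a field automorphism, if and only if $G$ has rank at least two. In that case the subgroup $\U(X)$ generated by the additive group actions already determines $X$. For $\SL_n$, $n\ge3$, and for $\Sp_4$, normality is needed only at the fixed points. For $\SL_2$ we construct, in every dimension at least three, infinitely many smooth affine varieties with the same automorphism group.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

We work over $\CC$, and all varieties are irreducible. For an affine variety $X$, let $\U(X)\subset\Aut(X)$ be the subgroup generated by all $\CC^+$-actions. \name{Kraft} \cite{Kr17} showed that the ind-group $\Aut(\mathbb{A}^n)$ determines $\mathbb{A}^n$. \name{Regeta} \cite{Re17} treated the other normal affine $\SL_n$-varieties of dimension $n$. These are the cones $A_{d,n}=\mathbb{A}^n/\mu_d$ and the surfaces $\SL_2/T$ and $\SL_2/N$, where $N$ is the normalizer of a maximal torus $T$. Let $A^s_{d,n}$ be the variety with coordinate ring $\CC\oplus\bigoplus_{k\ge s}\CC[x_1,\dots,x_n]_{dk}$.

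\begin{theorem}[\cite{Re17}]\label{old}
Let $d,n\ge2$ and let $Y$ be an affine variety. The ind-groups $\Aut(Y)$ and $\Aut(A_{d,n})$ are isomorphic exactly when $Y$ is one of the varieties $A^s_{d,n}$.
\end{theorem}

The same paper contains a version for isomorphisms $\U(X)\simeq\U(Y)$ that are algebraic on $\CC^+$-subgroups. There one meets two exceptional isomorphisms,
\begin{equation}\label{exc}
\U(\SL_2/T)\simeq\U(A_{2,2}),\qquad \U(\SL_2/N)\simeq\U(A_{4,2}).
\end{equation}

Later work deals with abstract isomorphisms. The abstract group $\Aut(X)$ determines $\mathbb{A}^n$ \cite{CRX}. Apart from tori, it determines affine toric varieties among normal affine varieties, and smooth affine spherical varieties among smooth ones up to a field automorphism \cite{RvS}; see also \cite{LRU}, and \cite{DLR} for non-normal varieties. It does not determine general Danielewski surfaces \cite{LR}. In these positive results a Borel subgroup has a dense orbit. We make no assumption on the orbits or on the dimension.

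For a field automorphism $\sigma$ of $\CC$, let $Y^\sigma$ be the variety whose coordinate ring is $\cO(Y)$, with $t\in\CC$ acting as multiplication by $\sigma(t)$. Then $\Aut(Y^\sigma)=\Aut(Y)$ and $\U(Y^\sigma)=\U(Y)$, so this twist cannot be avoided.

\begin{theorem}\label{main}
Let $G\neq1$ be a connected semisimple group that is not of type $A_1\times A_1$, for instance a simple group. The following are equivalent.

(a) The rank of $G$ is at least two.

(b) If $X,Y$ are normal affine varieties, $G$ acts on $X$ with finite kernel, and $\Aut(X)\simeq\Aut(Y)$ as abstract groups, then $X\simeq Y^\sigma$ for some $\sigma$.

(c) Statement (b) holds with $\U$ in place of $\Aut$.
\end{theorem}

For $\SL_n$ and $\Sp_4$ we prove more, and neither variety has to be normal.

\begin{theorem}\label{precise}
Let $G=\SL_n$, $n\ge3$, or $G=\Sp_4$ act non-trivially on an affine variety $X$. Let $Y$ be an affine variety and let $\theta\colon\Gamma_X\to\Gamma_Y$ be an isomorphism of abstract groups, where
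\[
\U(X)\subset\Gamma_X\subset\Aut(X),\qquad \U(Y)\subset\Gamma_Y\subset\Aut(Y).
\]
Then, for some $\sigma$, the action of $G$ on $Y^\sigma$ defined by $\theta$ is regular, and the normalizations of $X$ and $Y^\sigma$ are equivariantly isomorphic. This isomorphism descends to an isomorphism
\[
X\setminus X^G\xrightarrow{\ \sim\ }Y^\sigma\setminus(Y^\sigma)^G .
\]
In particular, $X\simeq Y^\sigma$ if $G$ has no fixed point in $X$.
\end{theorem}

Theorem \ref{old} shows that the fixed points must be removed. Let $\lambda\ne0$ be a dominant weight of $\SL_n$ and let $V_\lambda$ be the corresponding simple module. The highest weight cone $X_\lambda$ is the normal variety with coordinate ring $\bigoplus_{k\ge0}V_{k\lambda}$ (see \cite{VP}). Let $X^s_\lambda$ be the variety with coordinate ring $\CC\oplus\bigoplus_{k\ge s}V_{k\lambda}$. Since $X^s_{d\omega_1}=A^s_{d,n}$, the next result extends the classifications of \cite{Re17} to all $\lambda$ and to abstract isomorphisms.

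\begin{theorem}\label{cones}
Let $X$ be $X_\lambda$ (with $n\ge2$), $\SL_2/T$ or $\SL_2/N$, and let $Y$ be an affine variety.

(a) $\Aut(X)\simeq\Aut(Y)$ as abstract groups if and only if either $Y\simeq X$, or $X=X_\lambda\not\simeq\mathbb{A}^n$ and $Y\simeq X^s_\lambda$ for some $s$.

(b) $\U(X)\simeq\U(Y)$ as abstract groups if and only if $Y$ is as in (a), or $X$ and $Y$ both belong to $\{\SL_2/T,\,A^s_{2,2}\ (s\ge1)\}$, or both belong to $\{\SL_2/N,\,A^s_{4,2}\ (s\ge1)\}$.
\end{theorem}

In rank one, the first isomorphism in \eqref{exc} persists in families, where it affects the full automorphism group. For a normal affine variety $S$ and $f\in\cO(S)$, consider the normal variety
\[
Q_f=\{y^2+xz=f\}\subset S\times\mathbb{A}^3 ,
\]
on which $\SL_2$ acts through $\SO_3$. Thus $Q_1=S\times\SL_2/T$ and $Q_0=S\times A_{2,2}$.

\begin{theorem}\label{rankone}
Assume that $\cO(S)$ is generated by its units.

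(a) The groups $\U(Q_f)$, $f\in\cO(S)$, are all isomorphic.

(b) If $\Aut(S)$ is trivial, the groups $\Aut(Q_f)$, $f\neq0$, are all isomorphic.

(c) In every dimension at least three there are infinitely many smooth affine varieties with a non-trivial $\SL_2$-action that have isomorphic groups $\Aut$ and isomorphic groups $\U$, but whose coordinate rings are pairwise non-isomorphic as rings.
\end{theorem}

To prove Theorem \ref{precise} we attach an isomorphism of function fields to two commuting $\CC^+$-actions, and show that it does not change when we move around the root system. This breaks down when all weights lie on certain rays. The hardest case is that of $\Sp_4$ acting on a bundle of four-dimensional quadrics, where we recover the equation of the bundle from the pole order of a tame coordinate (Section \ref{sec:special}). Theorem \ref{rankone} is proved by reducing the enveloping algebra of $\mathfrak{sl}_2$ modulo a large prime (Section \ref{sec:one}).

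\begin{remark}
We do not know whether (b) and (c) of Theorem \ref{main} hold in type $A_1\times A_1$. Also, Theorem \ref{precise} does not assert that $\theta$ is induced by the isomorphism of varieties on all of $\Gamma_X$.
\end{remark}

\section{Preliminaries}

We write $A=\cO(X)$ and $K=\CC(X)$, and denote by $\tilde A$ the normalization of $A$. The same objects for $Y$ are $A'$, $K'$ and $\tilde A'$. We identify $\Aut(X)$ with the group of $\CC$-algebra automorphisms of $A$, and put $\Ad(g)\xi=g\xi g^{-1}$ for a derivation $\xi$.

\subsection{Ind-groups}
The neutral component of a closed subgroup of the ind-group $\Aut(Y)$ has countable index (see \cite{FK}). By a theorem of \name{Cantat}, \name{Regeta} and \name{Xie}, a closed connected commutative subgroup of $\Aut(Y)$ is an increasing union of connected algebraic subgroups \cite[Theorem B and Remark 1.1]{CRX}.

\begin{lemma}\label{comm}
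Let $M\subset\Aut(Y)$ be a commutative subgroup normalized by a divisible subgroup $H\subset\Aut(Y)$. Then $M$ has a subgroup $M_0$ of countable index such that the commutator $[g,m]$ is unipotent for all $g\in H$ and $m\in M_0$.
\end{lemma}
\begin{proof}
The dimension of a torus in $\Aut(Y)$ is at most $\dim Y$. So the neutral component of $\overline M$ is the product of a torus and the subgroup of its unipotent elements. Both factors are normalized by $H$. The action of $H$ on the torus is trivial, since $\GL_r(\mathbb{Z})$ is residually finite. Take $M_0=M\cap\overline M{}^{\circ}$.
\end{proof}

\subsection{Locally nilpotent derivations}
We abbreviate ``locally nilpotent derivation'' to LND and refer to \cite{Fr} for the basic facts. Derivations are called \emph{independent} if they are linearly independent over $K$.

\begin{lemma}\label{coord}
Let $D_1,\dots,D_r$ be commuting independent LNDs of $A$. Let $B$ be their common kernel and $F$ its field of fractions. Then $F\otimes_BA=F[x_1,\dots,x_r]$ with $D_i=\partial/\partial x_i$. Every $F$-derivation of this ring preserves $A$ after multiplication by a suitable non-zero element of $B$.
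\end{lemma}
\begin{proof}
By induction, the $D_j$ with $j\ne i$ span the derivations of $K$ that vanish on their common kernel $B_i\subset A$. So $D_i$ restricts to a non-zero LND of $B_i$, and there is $s_i\in B_i$ with $0\ne D_is_i\in B$. Put $x_i=s_i/D_is_i$ and apply the slice theorem $r$ times. The last claim holds because $A$ is finitely generated.
\end{proof}

For an LND $D\neq0$ put
\[
\rr(D)=K^DD\cap\Der(A),\qquad R(D)=\exp\rr(D)\subset\U(X).
\]
The space $\rr(D)$ consists of all LNDs of $A$ proportional to $D$. Hence an automorphism that commutes with a non-trivial element of the commutative group $R(D)$ normalizes $R(D)$. We call a subset of $\rr(D)$ \emph{large} if the quotients of the non-zero elements of its $\CC$-span generate the field $K^D$. For example, $A^DD$ is large. The next lemma is a variant of \cite[Proposition 4.1]{RvS}.

\begin{lemma}\label{cent}
If $\Sigma\subset\rr(D)$ is large, then the centralizer of $\exp\Sigma$ in $\Aut(X)$ is $R(D)$.
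\end{lemma}
\begin{proof}
An element $g$ of the centralizer fixes the span of $\Sigma$ pointwise. So it fixes $K^D$ pointwise and commutes with $D$. Write $K=K^D(x)$ with $Dx=1$. Then $c=g(x)-x\in K^D$, and $g=\exp(cD)$ on $K^D[x]\supset A$. Finally, $cD=\log g$ preserves $A$.
\end{proof}

\subsection{Highest weight vectors}
Let a connected semisimple group $G$ act on $X$. We fix a maximal torus $T$ and a maximal unipotent subgroup $U$ normalized by $T$, and regard the root vectors $e_\beta$ as LNDs of $A$. The \emph{weights of $X$} are the weights of $T$ on $A^U$; they form a monoid. For such a weight $\lambda$, put $\Phi_\lambda=\{\beta\mid\langle\lambda,\beta^\vee\rangle>0\}$, and let $A^{(\lambda)}\subset A$ be the common kernel of the $e_\beta$ with $\beta\in\Phi_\lambda$. We need a simple form of the local structure theorem of \name{Brion}, \name{Luna} and \name{Vust}.

\begin{lemma}\label{local}
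Let $0\ne b\in A^U$ have weight $\lambda$. The derivations $e_\beta$, $\beta\in\Phi_\lambda$, are independent, and $b\in e_\beta(A)$ for each of them. The algebra $A[1/b]$ is generated by $A^{(\lambda)}$, $1/b$ and the elements $e_{-\beta}b$, $\beta\in\Phi_\lambda$.
\end{lemma}
\begin{proof}
Order $\Phi_\lambda$ by non-increasing height. The element $e_\beta e_{-\gamma}b=[e_\beta,e_{-\gamma}]b$ is a non-zero multiple of $b$ if $\beta=\gamma$, and it is zero if $\beta$ precedes $\gamma$. This gives the first two claims. Moreover, $e_\gamma$ preserves the common kernel in $A[1/b]$ of the preceding $e_\beta$, and a multiple of $e_{-\gamma}b/b$ is a slice for $e_\gamma$ there. Apply the slice theorem repeatedly.
\end{proof}

\section{Commuting $\CC^+$-actions}\label{sec:pairs}

In Sections \ref{sec:pairs}--\ref{sec:special} we fix an isomorphism $\theta\colon\Gamma_X\to\Gamma_Y$ of groups that lie between $\U$ and $\Aut$. No action of $G$ is needed in this section. For the full automorphism groups, $\theta$ preserves unipotent elements by \cite{RvS}. The following argument builds on that work.

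\begin{proposition}\label{R}
Let $D\ne0$ be an LND of $A$ and let $H\subset\Gamma_X$ be a divisible group normalizing $R(D)$. Assume that $(\Ad(g)-1)\rr(D)$ is large for some $g\in H$. Then $\theta(R(D))=R(D')$ for some LND $D'$ of $A'$.
\end{proposition}
\begin{proof}
A subgroup of countable index in a complex vector space spans it. So Lemma \ref{comm}, applied to $\theta(R(D))$, yields a large set $\Sigma\subset\rr(D)$ such that $\theta(\exp\Sigma)=\exp\Sigma'$ for a set $\Sigma'$ of commuting LNDs of $A'$.

Suppose that $\Sigma'$ contains two independent elements, and write them as $\partial_x,\partial_y$ by Lemma \ref{coord}. Choose $h\ne0$ in their common kernel with $\gamma=\exp(hx^2\partial_y)\in\U(Y)$. Since $\gamma$ commutes with $\exp\partial_y$, it normalizes the commutative group $\theta(R(D))$. But $\Ad(\gamma)\partial_x=\partial_x-2hx\partial_y$ does not commute with $\partial_x$, a contradiction.

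Hence $\Sigma'\subset\rr(D')$ for some $D'\neq0$. By Lemma \ref{cent} we get $\theta^{-1}(R(D'))\subset R(D)$. Equality holds because $R(D')$ is its own centralizer.
\end{proof}

In this situation we define $\xi'$ by $\theta(\exp\xi)=\exp\xi'$ for every $\xi\in\rr(D)$, including $\xi=D$. The map $\xi\mapsto\xi'$ is a $\mathbb{Q}$-linear bijection $\rr(D)\to\rr(D')$, and
\begin{equation}\label{nat}
(\Ad(g)\xi)'=\Ad(\theta(g))\xi'\qquad(g\in\Gamma_X).
\end{equation}

\begin{definition}
A \emph{pair} $(D,E)$ consists of two commuting independent LNDs.
\end{definition}

Let $(D,E)$ be a pair. Take $B$ and $F$ as in Lemma \ref{coord}, and write $E=\partial_x$, $D=\partial_y$. Then $\rr(D)=LD$ and $\rr(E)=ME$ for $B$-modules $L\subset F[x]$ and $M\subset F[y]$. The space $(\Ad(\exp E)-1)\rr(D)$ contains $BhD$ and $h(2x+1)D$ for some $0\ne h\in B$, so it is large. Thus Proposition \ref{R} applies to $D$, with $H=\exp(\CC E)$, and likewise to $E$. We obtain a pair $(D',E')$ on $Y$, with associated objects $B',F',L',M'$.

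The idea of recovering a field from commutators goes back to \name{Malcev}; compare also \cite{De} for $\Aut(\mathbb{A}^2)$.

\begin{proposition}\label{pair}
There is a unique field isomorphism $\varphi=\varphi_{D,E}\colon K\to K'$ such that
\begin{equation}\label{def}
(pD)'=\varphi(p)D'\quad\text{for all } p\in L\cap F\text{ and all } p\in E(L)\text{ of degree at most }1,
\end{equation}
and such that the same holds with $D$ and $E$ interchanged. Moreover:

(a) $\varphi D=D'\varphi$, $\varphi E=E'\varphi$ and $\varphi(\CC)=\CC$;

(b) $\varphi(\tilde A\cap F)=\tilde A'\cap F'$;

(c) $\varphi_{aD,bE}=\varphi_{D,E}$ for all non-zero $a\in L\cap F$ and $b\in M\cap F$;

(d) $\varphi_{\Ad(g)D,\Ad(g)E}=\theta(g)\,\varphi_{D,E}\,g^{-1}$ for $g\in\Gamma_X$, and $\varphi^{-1}$ is the isomorphism attached to $\theta^{-1}$ and $(D',E')$.
\end{proposition}
\begin{proof}
Define additive bijections $\alpha\colon L\to L'$ and $\beta\colon M\to M'$ by $(pD)'=\alpha(p)D'$ and $(pE)'=\beta(p)E'$. Both send $1$ to $1$. Since $\theta$ preserves commutation, $\alpha(L\cap F)=L'\cap F'$ and $\beta(M\cap F)=M'\cap F'$.

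Let $a\in M\cap F$. The operator $\ad(aE)$ is locally nilpotent on $\rr(D)$, so it is the logarithm of $\Ad(\exp aE)$. The logarithmic series has rational coefficients, so \eqref{nat} gives $\alpha(a\,Ep)=\beta(a)E'\alpha(p)$ for $p\in L$. Therefore $\alpha E=E'\alpha$, and
\begin{equation}\label{semi}
\alpha(aq)=\beta(a)\alpha(q)\qquad(a\in M\cap F,\ q\in E(L)).
\end{equation}
Fix $0\ne h\in B$ with $hx^2\in L$. The $B$-module $E(L)$ contains $h$ and $hx$. For $a\in M\cap F$ and $b\in B$ we get
\[
\beta(ab)\alpha(h)=\alpha(abh)=\beta(a)\alpha(bh)=\beta(a)\beta(b)\alpha(h).
\]
So $\beta|_B$ is an injective ring homomorphism, and its extension $\varphi\colon F\to F'$ agrees with $\beta$ on $M\cap F$. It is surjective since $B'\subset M'\cap F'$. By symmetry, $\alpha|_{L\cap F}$ also extends to a field isomorphism. This is again $\varphi$, by \eqref{semi} with $q=h$.

Put $x'=\alpha(hx)/\varphi(h)$. Then $D'x'=0$ and $E'x'=1$. Define $y'$ symmetrically. By Lemma \ref{coord}, $\varphi$ extends to an isomorphism $K\to K'$ with $x\mapsto x'$ and $y\mapsto y'$. If $p\in E(L)$ has degree at most $1$, then $kp\in Bh+Bhx$ for some $0\ne k\in B$, and \eqref{semi} gives $\alpha(p)=\varphi(p)$. This proves \eqref{def}. Conversely, \eqref{def} and its counterpart prescribe $\varphi$ on $B$, $x$ and $y$, so $\varphi$ is unique. Uniqueness implies (d).

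The first two claims of (a) hold by construction. The third holds because the constants are the elements of a function field that have roots of every order. For (c), take $k\in B$ sufficiently divisible and $p\in\{k,kx\}$. Then
\[
\varphi_{aD,bE}(p)=(paD)'/(aD)'=\varphi(pa)/\varphi(a)=\varphi(p),
\]
and the same argument applies to $ky$.

For (b), note that the conductor of $A$ in $\tilde A$ is stable under the unipotent group $\exp(\CC D+\CC E)$, so it contains some $0\ne k\in B$. If $c\in\tilde A\cap F$, then $kc^j\in B$ for all $j\geq0$. By \eqref{def} we have $\varphi(k)\varphi(c)^jD'(A')\subset A'$ for all $j$. As $A'$ is noetherian, $\varphi(c)$ is integral over $A'$. The other inclusion follows from (d).
\end{proof}

Now let three commuting independent LNDs be given, and write $F\otimes_BA=F[x,y,z]$ as in Lemma \ref{coord}. A coordinate system of this $F$-algebra is \emph{tame} if it arises from $(x,y,z)$ by affine and triangular substitutions. A pair \emph{belongs} to a coordinate system if it consists of $F$-multiples of two of the partial derivatives.

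\begin{proposition}\label{triple}
The isomorphism $\varphi_{D,E}$ is the same for all pairs $(D,E)$ that belong to tame coordinate systems of $F[x,y,z]$.
\end{proposition}
\begin{proof}
Let $(x_1,x_2,x_3)$ be any coordinate system. Choose non-zero LNDs $D_i\in F\,\partial/\partial x_i$ of $A$, and put $\varphi_{ij}=\varphi_{D_i,D_j}$. By Proposition \ref{pair}(c) the choices do not matter. Any two of the $\varphi_{ij}$ agree on $B$ by \eqref{def}, because the two pairs share a derivation. For sufficiently divisible $h\in B$ and $j\in\{2,3\}$, formula \eqref{def} gives
\[
\varphi_{1j}(hx_1)=(hx_1D_j)'/D_j'=\varphi_{23}(hx_1).
\]
Here the first equality uses the second case of \eqref{def}, and the second equality uses the first case. The same holds for $x_2$ and $x_3$, so the three isomorphisms coincide.

Thus each coordinate system determines one isomorphism, which is unchanged by permutations of the coordinates. It is also unchanged by a substitution $x_3\mapsto cx_3+p(x_1)$, since this preserves the lines $F\,\partial/\partial x_2$ and $F\,\partial/\partial x_3$. These operations generate all affine substitutions. They then generate all triangular ones, because every polynomial in two variables is a linear combination of powers of linear forms.
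\end{proof}

\begin{corollary}\label{heis}
Let $D,E_1,E_2$ be independent LNDs with $[D,E_1]=[D,E_2]=0$ and $[E_1,E_2]=cD$, where $c\in\CC$. Then $\varphi_{D,E_1}=\varphi_{D,E_2}$.
\end{corollary}
\begin{proof}
Let $B$ be the common kernel and $F$ its field of fractions. The derivation $E_1$ preserves $A^D\cap A^{E_2}$, and it is non-zero there by Lemma \ref{coord}. So there is $x\in F\otimes_BA$ with $Dx=E_2x=0$ and $E_1x=1$. Then $E_2-cxD$ is locally nilpotent on $F\otimes_BA$ and commutes with $D$ and $E_1$. Lemma \ref{coord} gives $F\otimes_BA=F[x,y,z]$ with
\[
E_1=\partial_x,\qquad E_2=\partial_y+cx\partial_z,\qquad D=\partial_z .
\]
The pair $(D,E_1)$ belongs to $(x,y,z)$, and $(D,E_2)$ belongs to $(x,y,z-cxy)$.
\end{proof}

\section{Root subgroups}\label{sec:roots}

\begin{lemma}\label{regular}
Let a simply connected semisimple group $G$ act on $X$. Assume that there are $\sigma\in\Aut(\CC)$ and LNDs $e'_\beta$ with $\theta(\exp te_\beta)=\exp(\sigma(t)e'_\beta)$ for all roots $\beta$ and all $t\in\CC$. Then $\theta$ defines a regular action of $G$ on $Y^\sigma$. A $\CC$-isomorphism $\varphi\colon\CC(X)\to\CC(Y^\sigma)$ with $\varphi e_\beta=e'_\beta\varphi$ for all $\beta$ is $G$-equivariant.
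\end{lemma}
\begin{proof}
Every root subgroup acts regularly on $Y^\sigma$. An element of the big cell of $G$ is a product of elements of root subgroups whose parameters are regular functions on the cell. So the action is a morphism on the big cell, and by translation on all of $G$. The last claim follows by exponentiation, since the root subgroups generate $G$.
\end{proof}

From now until the end of Section \ref{sec:special}, $G$ and $X$ are as in Theorem \ref{precise}, and $D$ is the highest root vector of $G$. For every weight $\lambda\ne0$ of $X$, the set $\Phi_\lambda$ contains the highest root and a root whose height is smaller by one. For $\SL_n$ the second root vector is $e_{1,n-1}$ or $e_{2,n}$, and for $\Sp_4$ it belongs to the highest short root. Call this vector $E_\lambda$. By Lemma \ref{local}, $(D,E_\lambda)$ is a pair. We fix one such pair $(D,E)$.

Let $\sigma=\varphi_{D,E}|_\CC$. Every root vector is conjugate to a multiple of $D$ or $E$. So Lemma \ref{regular} applies, by \eqref{nat} and \eqref{def}. \emph{We replace $Y$ by $Y^\sigma$.} Then $G$ acts regularly on $Y$, and $\varphi_{D,E}$ is $\CC$-linear.

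\begin{lemma}\label{psi}
The map $\varphi_{D,E}$ restricts to a $T$-equivariant isomorphism $\psi\colon\tilde A^U\to\tilde A'^U$.
\end{lemma}
\begin{proof}
The Borel subgroup $TU$ preserves $\CC D+\CC E$, and it scales $D$ and $D'$ by the same character. On $A^D\cap A^E$ we have $\varphi_{D,E}(c)=(cD)'/D'$, so this map is $TU$-equivariant by \eqref{nat}. Now take $U$-invariants in Proposition \ref{pair}(b).
\end{proof}

\begin{definition}
We call $X$ \emph{special} if all its weights are multiples of the highest weight $\omega$ of one of the following modules $V$: the module $\CC^n$ or its dual for $\SL_n$, and the simple module $\CC^4$ or $\CC^5$ for $\Sp_4$.
\end{definition}

\begin{proposition}\label{nonspecial}
If $X$ is not special, then $\varphi=\varphi_{D,E}$ is $G$-equivariant, and $\varphi=\varphi_{D,E_\lambda}$ for all $\lambda$.
\end{proposition}
\begin{proof}
First let $G$ be $\SL_3$ or $\Sp_4$. Then $X$ has a regular weight. Arrange the roots cyclically in the plane. Any three consecutive roots lie in a positive system, so their root vectors are independent by Lemma \ref{local}. They satisfy the relations of Corollary \ref{heis}, the middle one being central. Hence all pairs of neighbouring root vectors give the same isomorphism. It is equivariant by Proposition \ref{pair}(a) and Lemma \ref{regular}.

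Now let $G=\SL_n$, $n\ge4$. There is a weight $(\lambda_1\ge\dots\ge\lambda_n)$ of $X$ with $\lambda_1>\lambda_{n-1}$ and $\lambda_2>\lambda_n$. Consider the subgroup $\SL_3$ given by three indices $i,j,k$. The module $V_\lambda\subset A$ has extremal vectors whose weights have entries $(\lambda_1,\lambda_{n-1},\lambda_n)$ and $(\lambda_1,\lambda_2,\lambda_n)$ at these indices. Their product is a highest weight vector of regular weight for $\SL_3$. So the first case gives a single isomorphism $\varphi^{ijk}$ for this subgroup.

Next, permute $\lambda$ so that its first four entries are $\lambda_1,\lambda_n,\lambda_{n-1},\lambda_2$. Lemma \ref{local}, for the corresponding Borel subgroup, shows that the commuting derivations $e_{12},e_{13},e_{42}$ are independent. By Corollary \ref{heis},
\[
\varphi^{123}=\varphi_{e_{12},e_{13}}=\varphi_{e_{12},e_{42}}=\varphi^{124}.
\]
The same holds for any two triples with two common indices. So all $\varphi^{ijk}$ coincide, and the claim follows as before.
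\end{proof}

\section{Special varieties}\label{sec:special}

In this section $X$ is special, with $V$ and $\omega$ as above. By Lemma \ref{psi}, $Y$ is special with the same $\omega$. Let $a\in V$ be a highest weight vector. The orbit $P=G[a]$ is $\mathbb{P}(V)$, except for the module $\CC^5$ of $\Sp_4$, where it is a smooth quadric threefold. Put $F=K^U$, and let $F_m\subset F$ be the eigenspace of weight $m\omega$. The elements of $F_m$ are quotients of highest weight vectors of $A$, and $F=F_0(b_0)$ for an eigenvector $b_0$ of minimal positive weight.

\begin{lemma}\label{model}
There is a linear map $V\to K$, $v\mapsto\bar v$, with $\bar a=1$, such that
\[
g\cdot c=c\,(\overline{ga})^m,\qquad g\cdot\bar v=\overline{gv}/\overline{ga}\qquad(g\in G,\ c\in F_m,\ v\in V).
\]
In particular, $K$ is generated by $F$ and the elements $\bar v$.
\end{lemma}
\begin{proof}
Let $0\neq b\in A^U$ have weight $m\omega$, $m>0$. For $p\in X$ there is a form $\beta_p$ of degree $m$ on the cone over $P$ with $\beta_p(ga)=(g\cdot b)(p)$.

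Let $\alpha$ be the simple root with $\langle\omega,\alpha^\vee\rangle=1$, and put $e=e_{-\alpha}$. The element
\[
m\,b\,e^2(b)-(m-1)\,e(b)^2
\]
is killed by all simple root vectors. Its weight $2m\omega-2\alpha$ is not a multiple of $\omega$, so it is zero. Hence, for every $g\in G$, the polynomial $r(t)=\beta_p(g(a+t\,ea))$ satisfies $mrr''=(m-1)r'^2$. So it is the $m$-th power of a polynomial of degree at most one.

Thus, on each translate of the line through $[a]$ and $[ea]$, the form $\beta_p$ vanishes identically or at a single point. If $\beta_p\ne0$, a general translate meets the reduced zero divisor of $\beta_p$ transversally, by Kleiman's theorem \cite{Kl}. Since the Picard group of $P$ is generated by the hyperplane class, this divisor is a hyperplane section. So $\beta_p=\ell_p^m$ with $\ell_p\in V^*$.

Applying this to a product of two highest weight vectors, we see that $[\ell_p]$ does not depend on $b$, for general $p$. The map $p\mapsto[\ell_p]$ is equivariant. It is rational, because $[\ell]\mapsto[\ell^m|_P]$ is an injective morphism. Put $\bar v(p)=\ell_p(v)/\ell_p(a)$. The formulas follow, and the last claim holds because $A$ is spanned by the translates of $A^U$.
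\end{proof}

\begin{proposition}\label{special}
The map $\psi$ extends to a $G$-equivariant isomorphism $\varphi\colon K\to K'$.
\end{proposition}
\begin{proof}
We identify $F$ with $K'^U$ by $\psi$, and write $v\mapsto\bar v'$ for the map of Lemma \ref{model} on $Y$. It suffices to find an $F$-isomorphism with $\bar v\mapsto\bar v'$ for all $v$.

Suppose that $P=\mathbb{P}(V)$, and let $a,v_2,\dots,v_k$ be a basis of $V$. The group $U$ fixes $F$ and acts transitively on $\{\ell\in V^*\mid\ell(a)=1\}$. Hence the $\bar v_i$ are algebraically independent over $F$. So are the $\bar v_i'$, and we are done.

It remains to treat $\Sp_4$ acting on $V=\CC^5$ through $\SO_5$. Choose a weight basis $a,v_1,v_2,v_3,v_4$ such that $av_4+v_2^2+v_1v_3\in S^2V$ is invariant. Put
\[
x=\bar v_1,\quad y=\bar v_2,\quad z=\bar v_3,\quad q=y^2+xz,\quad f=\bar v_4+q .
\]
Then $f\in F_{-2}$. The three root subgroups belonging to $\Phi_\omega$ act on $x,y,z$ by translations. So $K=F(x,y,z)$ is purely transcendental over $F$, and the three root vectors are $\partial_x,\partial_y,\partial_z$ up to scalars. Two of them are $D$ and $E$, so Proposition \ref{triple} applies to $\varphi=\varphi_{D,E}$.

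Let $V_0$ be the span of $v_1,v_2,v_3$. By Proposition \ref{pair}(a), the map $v\mapsto\varphi(\bar v)-\bar v'$ sends $V_0$ to $F$. Let $H$ be the normalizer of the diagonal torus in $\SO(V_0)\subset\SO_5$. It permutes the lines $\CC\partial_x,\CC\partial_y,\CC\partial_z$, so $\varphi$ is $H$-equivariant by Proposition \ref{pair}(d). Now $H$ fixes $F$ pointwise, and there is no non-zero $H$-invariant linear form on $V_0$. Hence $\varphi(\bar v)=\bar v'$ for $v\in V_0$.

Identify $K$ with $K'$ by $\varphi$. Then $\bar v_4'=f'-q$ with $f'\in F_{-2}$, and we have to show that $f=f'$. Choose $0\neq b\in A^U$ of weight $m\omega$, $m>0$, and put
\[
s=1/b,\qquad u=4y+sz^2,\qquad w=6x-6syz-s^2z^3,\qquad p=z+w^2-su^3+12fsu .
\]
Then $(w,u,z)$, and hence $(w,u,p)$, is a tame coordinate system of $F[x,y,z]$. Expanding gives
\begin{equation}\label{p}
p=12s^2z^2(f-q)+s(48fy-72xyz-64y^3)+36x^2+z .
\end{equation}

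Let $r$ be an $m$-th root of $b$. We have $(r\,\overline{ga})^m=g\cdot b\in A$, and the vectors $ga$ span $V$. So $r$, $rx$, $ry$, $rz$ and $r(f-q)$ are integral over $A$, and therefore so is $r^2f$. By \eqref{p}, $r^{2m+3}p$ is integral over $A$. Thus
\[
c=b^{2m+3}p^m\in\tilde A\cap F(p).
\]
The field $F(p)$ is the common kernel of a pair belonging to $(w,u,p)$. By Propositions \ref{triple} and \ref{pair}(b), $c$ is integral over $A'$.

On the other hand, $K=F_0(b_0,y,z,\bar v_4')$. Let $\nu$ be the monomial valuation in these four variables that is trivial on $F_0$, equals $k$ on $F_k\setminus\{0\}$, and satisfies $\nu(y)=\nu(z)=\nu(\bar v_4')=-1$. From $xz=f'-\bar v_4'-y^2$ we get $\nu(x)=-1$. So $\nu\ge0$ on $A'$ by Lemma \ref{model}.

Suppose that $f\ne f'$. Then $f-q=(f-f')+\bar v_4'$ has value $-2$. The first summand of \eqref{p} has value $-2m-4$, and the others have value at least $-m-3$. Hence $\nu(c)=-m<0$, a contradiction.
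\end{proof}

\begin{remark}
The cancellation in $w^2-su^3$ is the one behind the non-elementary reductions of \name{Shestakov} and \name{Umirbaev} \cite{SU}. \name{Edo} and \name{Poloni} \cite{EP} used such cancellations to degenerate tame automorphisms of $\mathbb{A}^3$ to wild ones.
\end{remark}

\section{Rank one case}\label{sec:one}

\subsection{Automorphisms of quadric surfaces}
Put $\Delta=y^2+xz$. For a polynomial $P(z)$, consider the following automorphisms of the polynomial ring, given by the images of $x,y,z$:
\[
\varepsilon_P=(x-2yP-zP^2,\ y+zP,\ z),\qquad \iota=(z,-y,x).
\]
They fix $\Delta$. Let $\Omega$ be an algebraically closed field of characteristic zero, and let $W$ be the group generated by $\OO_3(\Omega)$ and all $\varepsilon_P$, $P\in\Omega[z]$. The group $\SO_3(\Omega)$ is generated by $\iota$ and the $\varepsilon_P$ with constant $P$. So, up to the factor $-1\in\OO_3$, each element of $W$ is a word in $\iota$ and the $\varepsilon_P$.

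For $c\in\Omega$ put $\Omega_c=\Omega[x,y,z]/(\Delta-c)$. We use two known results. First, for $c\ne0$ the map $W\to\Aut_\Omega(\Omega_c)$ is surjective \cite{ML} (see also \cite[Theorem 6]{La}). Second, for every $c$ the group $W$ acts transitively on the kernels of the non-zero LNDs of $\Omega_c$ \cite{Da}. The LNDs with kernel $\Omega[z]$ are the derivations $P(z)(z\partial_y-2y\partial_x)$. So the exponential of any LND of $\Omega_c$ is induced by a $W$-conjugate of some $\varepsilon_P$.

\begin{lemma}\label{faithful}
The group $W$ acts faithfully on $\Omega_c$ for every $c$.
\end{lemma}
\begin{proof}
This is clear for $\OO_3$. The stabilizer of the plane $z=0$ in $\OO_3$ normalizes the group of all $\varepsilon_P$. So, as a map of $\mathbb{A}^3$, an element of $W\setminus\OO_3$ has the form $a_0\varepsilon_{P_1}a_1\cdots\varepsilon_{P_r}a_r$. Here $r\geq1$, the $P_i$ are non-constant, $a_i\in\OO_3$, and $a_1,\dots,a_{r-1}$ do not preserve this plane. The third component of each of these $r-1$ maps involves $x$.

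Compose from right to left. By induction, after each factor $\varepsilon_{P_i}$ the first component has strictly the largest degree, and its leading form is a power of a linear form. So some component of the whole map has degree greater than one and a leading form not divisible by $\Delta$. It is not congruent to a linear form modulo $\Delta-c$.
\end{proof}

\subsection{Reduction modulo $p$}
Let $\kappa$ be a field. The \emph{initial form} of a non-zero polynomial over $\kappa((t))$ is the coefficient of the lowest power of $t$ occurring in it. The next proof transfers to $\mathfrak{sl}_2$ the method that \name{Belov-Kanel} and \name{Kontsevich} \cite{BK} applied to the Weyl algebra. The relation in the center that we use is due to \name{Rudakov} and \name{Shafarevich}.

\begin{proposition}\label{initial}
Let $\kappa$ have characteristic zero, and let $w$ be a word in $\iota$ and $\varepsilon_{P_1},\dots,\varepsilon_{P_r}$ with $P_i\in\kappa((t))[z]$. Then the initial form $h$ of $w(z)$ is not divisible by $\Delta-c$ for any $c\in\kappa$.
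\end{proposition}
\begin{proof}
We list the non-zero $P_i$ with repetitions, and put $d=\prod_i(2\deg P_i+1)$. Suppose that $\Delta-c$ divides $h$. Truncating the coefficients of the $P_i$ at a high order does not change $h$. So we may assume that they lie in $R[t^{\pm1}]$ for a finitely generated subring $R\subset\kappa$. Enlarge $R$ so that it contains $c$, the coefficients of $h/(\Delta-c)$, and the inverses of $(2d)!$ and of a non-zero coefficient of $h$. Reducing modulo a maximal ideal of $R$, we obtain the same situation over an algebraically closed field $\kappa$ of characteristic $p>2d$, with $P_i\in\kappa[t^{\pm1}][z]$.

Let $\mathcal{U}$ be the enveloping algebra of $\mathfrak{sl}_2(\kappa)$, with generators $x,y,z$ and relations
\[
[y,z]=2z,\qquad[y,x]=-2x,\qquad[z,x]=4y .
\]
It is a domain, and $C=(y+1)^2+xz=(y-1)^2+zx$ is central. The formulas
\[
\hat\varepsilon_P=(x-yP-Py-zP^2,\ y+zP,\ z),\qquad\hat\iota=(z,-y,x)
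\]
define automorphisms of $\mathcal{U}[t^{\pm1}]$ that fix $C$. Indeed, for $\hat\varepsilon_P=(x_1,y_1,z)$ the first and third relations are immediate, and the second follows from $x_1z=C-(y_1+1)^2$. Let $\hat w$ be the word in these automorphisms that corresponds to $w$. Then $\hat w(z)$ has degree at most $d$ in the standard filtration.

Let $j\colon\kappa[t^{\pm1}][x,y,z]\to\mathcal{U}[t^{\pm1}]$ be the ring homomorphism that is the $p$-th power map on $\kappa[t^{\pm1}]$ and sends $x,y,z$ to the central elements $x^p,\ y^p-y,\ z^p$. It is injective by the Poincar\'e--Birkhoff--Witt theorem. By induction, $x^kz^k=\prod_{i=0}^{k-1}\bigl(C-(y+1+2i)^2\bigr)$. For $k=p$ this gives
\[
j(\Delta)=\chi(C),\quad\text{where the polynomial $\chi$ is defined by }\chi(\lambda^2)=(\lambda^p-\lambda)^2 .
\]

We claim that $\hat wj=jw$. This is clear for $\iota$. For $\varepsilon_P$ put $Q=zP$, which has degree less than $p$. The elements $(\ad y)^iQ$ commute with each other, so Jacobson's formula gives
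\[
(y+Q)^p=y^p+Q^p+(\ad y)^{p-1}Q=y^p+Q^p+Q .
\]
Hence $\hat\varepsilon_Pj$ and $j\varepsilon_P$ agree on $y$. They also agree on $z$ and on $\Delta$, and therefore on $x$. This proves the claim.

In particular $\hat w(z)^p=j(w(z))$. So the initial form $\hat h\in\mathcal{U}$ of $\hat w(z)$ satisfies $\hat h^p=j(h)$, and $\chi(C)-c^p$ divides $\hat h^p$. An equation $\lambda^p-\lambda=\text{const}$ has $p$ distinct solutions, so $\chi-c^p$ has at least $p/2$ distinct roots $\mu$. Each ring $\mathcal{U}/(C-\mu)$ is a domain, since its associated graded ring is $\kappa[x,y,z]/(\Delta)$. So each of the pairwise comaximal central elements $C-\mu$ divides $\hat h$, and so does their product. Hence $d\ge\deg\hat h\ge p$, a contradiction.
\end{proof}

Now let $S$ be a normal affine variety and let $\Omega$ be an algebraic closure of $\CC(S)$. Denote by $W(S)\subset W$ the stabilizer of $\cO(S)[x,y,z]$. For $f\in\cO(S)$, the ring $\cO(Q_f)$ is a free $\cO(S)$-module, and it is a subring of $\Omega_f$.

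\begin{corollary}\label{integral}
An element $w\in W$ maps $\cO(Q_f)$ onto itself if and only if $w\in W(S)$.
\end{corollary}
\begin{proof}
Suppose that $w$ maps $\cO(Q_f)$ onto itself; the converse is clear. The Galois group of $\Omega/\CC(S)$ normalizes $W$, so it fixes $w$ by Lemma \ref{faithful}. Thus $w$ has coefficients in $\CC(S)$.

Let $\ell$ be one of $z$, $x$, $x-2y-z$. These lie in the $W$-orbit of $z$, so up to sign $w(\ell)$ is the image of $z$ under a word in $\iota$ and the $\varepsilon_P$. Suppose that a coefficient of $w(\ell)$ has a pole along a prime divisor of $S$. Extend the valuation of this divisor to a finite extension of $\CC(S)$ over which the word is defined, and identify the completion with $\kappa((t))$. Modulo $\Delta-f$, the polynomial $w(\ell)$ has coefficients in $\kappa[[t]]$. So its initial form is divisible by $\Delta-f(0)$, contrary to Proposition \ref{initial}. As $S$ is normal, $w(\ell)\in\cO(S)[x,y,z]$. The same applies to $w^{-1}$.
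\end{proof}

\begin{proof}[Proof of Theorem \ref{rankone}]
Every LND kills the units, and the $\SL_2$-invariants of $\cO(Q_f)$ are $\cO(S)$. So $\cO(S)$ is the subring of $\cO(Q_f)$ generated by the units, and all LNDs of $\cO(Q_f)$ are $\cO(S)$-linear.

(a) By Corollary \ref{integral}, the exponential of an LND of $\cO(Q_f)$ is induced by an element of $W(S)$ that is conjugate in $W$ to some $\varepsilon_P$. Conversely, such an element is locally unipotent, so it induces the exponential of an LND. By Lemma \ref{faithful}, $\U(Q_f)$ is isomorphic to the subgroup of $W(S)$ generated by these elements. This subgroup does not depend on $f$.

(b) Every automorphism of $Q_f$ preserves $\cO(S)$, and hence fixes it pointwise. As $f\ne0$, it is induced by a unique element of $W$. By Corollary \ref{integral}, $\Aut(Q_f)\simeq W(S)$.

(c) Let $S=C_1\times\dots\times C_m$, where $C_i$ is the affine line without $i+3$ general points. There are only finitely many non-constant morphisms $C_j\to C_i$, so a morphism $S\to C_i$ depends on at most one coordinate. The curves $C_i$ are pairwise non-isomorphic and have no non-trivial automorphisms. Hence $\Aut(S)$ is trivial.

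Let $f_r$ be a polynomial in the first coordinate with exactly $r$ zeros in $C_1$, all simple. Then $Q_{f_r}$ is smooth of dimension $m+2$, and (a) and (b) apply. The locus where $Q_{f_r}\to S$ is not smooth has $r$ connected components. Since the subring $\cO(S)$ is intrinsic, $r$ is an invariant of the ring $\cO(Q_{f_r})$.
\end{proof}

\section{Proofs of the characterization theorems}

\begin{proof}[Proof of Theorem \ref{precise}]
We keep the notation of Section \ref{sec:roots}. Propositions \ref{nonspecial} and \ref{special} give a $G$-equivariant isomorphism $\varphi\colon K\to K'$ that extends $\psi$. We use it to identify $K$ with $K'$, so that $D=D'$. A rational $G$-module is spanned by the translates of its $U$-invariants. Hence $\tilde A=\tilde A'$ by Lemma \ref{psi}.

For every weight $\lambda\neq0$ of $X$ we have
\begin{equation}\label{stable}
c\,D(A')\subset A'\qquad\text{for all } c\in A^{(\lambda)} .
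\end{equation}
If $X$ is not special, this is \eqref{def} for the pair $(D,E_\lambda)$. If $X$ is special, then $A^{(\lambda)}=A^U$, where $\varphi=\varphi_{D,E}$, and we use \eqref{def} for $(D,E)$. The same holds with $X$ and $Y$ interchanged.

Let $b\in A$ and $b'\in A'$ be highest weight vectors of non-zero weights, and put $h=bb'$. By Lemma \ref{local} we have $b'\in D(A')$, so $h\in A'$ by \eqref{stable}. By symmetry, $h\in A$. If $\lambda$ is the weight of $h$, then \eqref{stable} also gives $A^{(\lambda)}h=(A^{(\lambda)}b)b'\subset A'$. By Lemma \ref{local}, $A[1/h]\subset A'[1/h]$, and by symmetry these rings are equal. So the birational map $X\dashrightarrow Y$ is an isomorphism between the open sets $\{g\cdot h\ne0\}$ of $X$ and of $Y$, for every $g\in G$.

These open sets contain no fixed points. The normalization maps are finite and $G$ is connected, so a point $p$ of the common normalization is fixed exactly when its image in $X$, or in $Y$, is fixed. If $p$ is not fixed, we can therefore choose $b$ and $b'$ that do not vanish identically on $Gp$. As $Gp$ is irreducible, neither does $h$. So the open sets above cover $X\setminus X^G$ and $Y\setminus Y^G$, and the theorem follows.
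\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In rank one, (b) and (c) fail by Theorem \ref{rankone}(c). If $G$ has a simple factor of rank at least two, then it has a subgroup of type $A_2$ or $B_2$, and Theorem \ref{precise} applies.

In the remaining case $\SL_2\times\SL_2\times\SL_2$ acts on $X$ with finite kernel, so $X$ has a regular weight for this group. By Lemma \ref{local}, each of the eight triples $(e_{\pm\alpha_1},e_{\pm\alpha_2},e_{\pm\alpha_3})$ consists of commuting independent LNDs. By Corollary \ref{heis}, all pairs taken from these triples give the same isomorphism $\varphi$. After twisting $Y$, it is equivariant by Lemma \ref{regular}. Proposition \ref{pair}(b) gives $\varphi(\tilde A^U)=\tilde A'^U$, and hence $\varphi(\tilde A)=\tilde A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cones}]
If $X_\lambda\not\simeq\mathbb{A}^n$, the vertex is the only singular point of $X_\lambda$. Its ideal $\mathfrak m$ is therefore stable under all automorphisms, and so is $\cO(X^s_\lambda)=\CC+\mathfrak m^s$. Conversely, automorphisms and $\CC^+$-actions lift to the normalization. So $X_\lambda$ and $X_\lambda^s$ have the same groups $\Aut$ and $\U$. Together with \eqref{exc}, this shows that the conditions are sufficient. All listed varieties are defined over $\mathbb{Q}$, so in proving necessity we may replace $Y$ by any $Y^\sigma$.

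In all cases $A^U=\CC[b]$ for a highest weight vector $b$. First let $n\ge3$. By Theorem \ref{precise}, $A'$ is a $G$-stable subalgebra of $A$, so it is the sum of the modules $V_{k\lambda}$ with $b^k\in A'$. If $k>0$ and $b^k\in A'$, then $b^k\in D(A')$. Since $bD$ preserves $A'$ by \eqref{stable}, we get $b^{k+1}\in A'$. Thus $Y=X^s_\lambda$. If $X=\mathbb{A}^n$, then $b^{-1}D\in\rr(D)$. This derivation preserves $A'$ by \eqref{def}, which forces $s=1$.

Now let $n=2$, let $D$ be the positive root vector, and let $d$ be the weight of $b$. Thus $d=2$ for $\SL_2/T$ and $d=4$ for $\SL_2/N$. The $T$-module $\rr(D)$ is spanned by some of the derivations $b^jD$, which have weight $jd+2$. Such a derivation is a highest weight vector of $\Der(A)$. It is not invariant, because its kernel is not $\SL_2$-stable. So $jd+2>0$, and the exponents that occur are $j\ge0$ for $d\ge2$, and $j\ge-1$ for $d=1$.

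Proposition \ref{R} applies with $H=T$ and $g=\operatorname{diag}(2,1/2)$. The lines $\CC b^jD$ are the eigenspaces of $g$, and the eigenvalues are rational. By \eqref{nat}, their images are the eigenspaces of $\theta(g)$ in $\rr(D')$, so they are complex subspaces. Each has at most countable dimension, and the commutative group $\theta(T)$ is transitive on its non-zero vectors. By Schur's lemma in countable dimension, each is a line.

Hence $(tD)'=\sigma(t)D'$ for an additive bijection $\sigma$ of $\CC$. It is multiplicative, because $\theta(T)$ acts linearly on $\CC D'$. By Lemma \ref{regular} we may assume that $\SL_2$ acts regularly on $Y$. Then $\rr(D')\simeq\rr(D)$ as $T$-modules. As $A'^UD'\subset\rr(D')$, the algebra $A'^U$ is multiplicity-free, so $Y$ is a surface.

By \cite{Po}, the normalization of $Y$ is $\SL_2/T$, $\SL_2/N$ or a cone $A_{l,2}$. So $\tilde A'^U=\CC[b']$, with $b'$ of some weight $d'$. The differences of the weights of $\rr(D')$ generate $d'\mathbb{Z}$. Therefore $d'=d$, and $b'^jD'$ preserves $A'$ for the same exponents $j$ as above. If the normalization of $Y$ is homogeneous, then $Y$ is homogeneous, hence normal. Otherwise the argument for $n\ge3$ gives $Y=A^s_{d,2}$, with $s=1$ if $d=1$. This proves (b).

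For (a) it remains to note that the centralizer of $\SL_2$ is infinite in $\Aut(A^s_{d,2})$, and finite in $\Aut(\SL_2/T)$ and $\Aut(\SL_2/N)$.
\end{proof}

\end{document}
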